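\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ep}{\epsilon}
\newcommand{\e}{\mathbf{e}}
\begin{document}

\title{Sharp conditions for the uniform convergence of proliferating particles to the FKPP equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ Brownian particles that split at a rate determined by their empirical density, averaged over a range $\ep_N$. For $\ep_N=N^{-\beta/d}$ with $\beta<1/2$, Flandoli, Leimbach and Olivera proved that the averaged density converges, locally uniformly in space, to the solution of the FKPP equation. We show that uniform convergence in time and space holds if and only if $N\ep_N^d/\log N\to\infty$, hence for every $\beta<1$, and we give a rate. For compactly supported data the convergence persists up to times of order $(\log N)^2/\log\log N$, and it fails by times of order $(\log N)^2\log\log N$. Weak convergence needs only $N\ep_N^d\to\infty$. At $\beta=1$ the limit solves a different equation, which we identify.
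\end{abstract}

\section{Introduction}

The Fisher--Kolmogorov--Petrovskii--Piskunov (FKPP) equation
\begin{equation}\label{FKPP}
\partial_t u=\Delta u+u(1-u),\qquad u|_{t=0}=u_0,
\end{equation}
is the basic model of a population that diffuses and grows until it saturates. Flandoli, Leimbach and Olivera \cite{FLO} derived it from a system of Brownian cells with empirical measure $S^N_t$, in which a cell at $x$ divides at rate
\begin{equation}\label{rate}
\lambda^N_t(x)=\big(1-h^N_t(x)\big)^+,\qquad h^N_t=\theta_N*S^N_t,\qquad \theta_N(x)=\ep_N^{-d}\theta(x/\ep_N).
\end{equation}
The rate depends nonlinearly on the density at the small scale $\ep_N$, so weak convergence of $S^N_t$ does not by itself identify the limit. For $\ep_N=N^{-\beta/d}$ and $\beta<1/2$, the main theorem of \cite{FLO} gives convergence of $h^N$ to $u$ in $L^2(0,T;W^{\alpha,2}_{loc})$ with $\alpha>d/2$, and therefore locally uniformly in space. Its authors expected that uniform convergence requires $\beta<1/2$. They also asked whether the front formed by the particles approximates the traveling wave of \eqref{FKPP}.

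We show that the first expectation is false, and we answer the question about the front. The relevant parameter is the typical number of neighbors of a particle,
\[
K_N=N\ep_N^d .
\]
Uniform convergence holds exactly when $K_N/\log N\to\infty$ (Theorem \ref{T1}). For $0<\beta<1$ and compactly supported data it lasts for a time $(\log N)^{2+o(1)}$ and no longer (Theorem \ref{T2}). This is long enough for the particles to form the traveling wave, with its logarithmic delay. Finally, when $K_N$ has a finite positive limit, the macroscopic equation is not \eqref{FKPP} (Theorem \ref{T3}).

\subsection{Comparison with related problems and results}

Moderately interacting systems with reaction go back to Oelschl\"ager \cite{Oel}. We keep from \cite{FLO} the idea of writing $h^N$ in mild form. What changes is the treatment of the noise. In $W^{\alpha,2}$ the fluctuations of $h^N$ should have size $\ep_N^{-\alpha}K_N^{-1/2}$, and asking this to vanish for some $\alpha>d/2$ leads to $\beta<1/2$. We do not use these norms and make no claim about them. Instead we reveal the whole trajectory of each particle at its birth. The system then becomes a marked point process, and a Chernoff bound controls the noise at all points simultaneously. The resulting error $\sqrt{\log N/K_N}$ is the one familiar from kernel density estimation \cite{GG}.

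Two later works are closest to ours. Flandoli and Huang \cite{FH} reach all scales $\ep_N^{-d}\le CN$, for weak convergence of the empirical measure in a modified model. They drop the positive part in \eqref{rate} and turn the negative term into a death rate, explaining that they lack control at scale $\ep_N$ for the original model. Theorem \ref{T3} treats the original model at those scales and shows that the positive part matters when $K_N$ stays bounded. Cavallazzi, Richard and Toma\v{s}evi\'c \cite{CRT} obtain rates for a related system with births, deaths and chemotaxis. They work in $L^1\cap L^r$ with $r<\infty$, their assumptions imply $\beta<1/2$, and their best rate is close to $N^{-1/(2d+2)}$. For \eqref{rate} we obtain $(\log N/N)^{1/(d+2)}$ in the uniform norm. We also mention that Kim and Park \cite{KP} recently covered the range $K_N\to\infty$ for a conservative system leading to the porous medium equation, by an entropy method. All these results concern bounded time intervals.

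The time scale $(\log N)^2$ is suggested by the correction to the front speed predicted by Brunet and Derrida \cite{BD}, proved for other models in \cite{BG,MMQ}; see also \cite{Ma,MP}. The barrier argument in Section \ref{S:failure} follows the usual first moment method of that literature. We are not aware of an earlier uniform approximation theorem on this time scale for systems like \eqref{rate}. Reaction terms obtained by averaging over a local equilibrium, as in Theorem \ref{T3}, are classical for lattice systems \cite{DP}.

\subsection{The microscopic model}

The model is that of \cite{FLO}. At time $0$ there are $N$ particles in $\R^d$, $d\geq1$, whose positions may be random and dependent. Particles move as independent Brownian motions with generator $\Delta$, and a particle at $x$ splits into two at rate $\lambda^N_t(x)$. We regard one of the two as the continuation of the parent, so that no particle ever dies. The empirical measure is
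\[
S^N_t=\frac1N\sum_{i\text{ born by time }t}\delta_{X^i_t}.
\]

\subsection{Assumptions and main results}

Throughout, $\theta$ is a probability density that is globally H\"older continuous with some exponent $\gamma\in(0,1]$, and hence bounded. This includes every kernel allowed in \cite{FLO}. We assume that $\ep_N\in(0,1]$, that $\ep_N\to0$, and that $u_0$ is a probability density with $0\le u_0\le1$. We write $u$ for the bounded mild solution of \eqref{FKPP}; it is smooth for $t>0$, with $0<u_t\le1$. The symbol $\|\cdot\|$ denotes the supremum norm on $\R^d$. Set
\[
b_N=\int\theta(z)\min(1,\ep_N|z|)\,dz .
\]
Then $b_N\to0$, and $b_N\le C\ep_N$ if $\theta$ has a first moment.

\begin{theorem}\label{T1}
Fix $0<t_0<T$.
\begin{enumerate}
\item[(i)] Let $K_N/\log N\to\infty$. There is $C=C(d,\theta,T)$ such that, for all large $N$ and any law of the initial positions, with probability at least $1-CN^{-2}$,
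\[
\sup_{0\le t\le T}\|h^N_t-u_t\|\le C\Big(\|h^N_0-u_0\|+\sqrt{\frac{\log N}{K_N}}+b_N\Big).
\]
\item[(ii)] Let $S_0^N\to u_0\,dx$ weakly in probability. Then $\sup_{t_0\le t\le T}\|h^N_t-u_t\|\to0$ in probability if and only if $K_N/\log N\to\infty$.
\end{enumerate}
\end{theorem}

Part (ii) needs no Sobolev bound on $h_0^N$. If the bound of \cite{FLO} is added, convergence also holds in $L^2(0,T;C_b(\R^d))$; see Remark \ref{R:L2}. For i.i.d.\ initial positions with a Lipschitz density $u_0$, the first term in (i) is dominated by the other two; see Remark \ref{R:iid}. If moreover $\theta$ has a first moment, the choice $\ep_N=(\log N/N)^{1/(d+2)}$ gives an error of order $(\log N/N)^{1/(d+2)}$.

\begin{theorem}\label{T2}
Let $\ep_N=N^{-\beta/d}$ with $0<\beta<1$. Assume that $\theta$ and $u_0$ have compact support, that $u_0$ is H\"older continuous, and that the initial positions are i.i.d.\ with density $u_0$. There are constants $c_*,C_*>0$ such that, with $L=\log N$:
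\begin{enumerate}
\item[(i)] $\displaystyle\sup_{0\le t\le c_*L^2/\log L}\|h^N_t-u_t\|\to0$ in probability;
\item[(ii)] $\displaystyle\PP\Big(\sup_{0\le t\le C_*L^2\log L}\|h^N_t-u_t\|>\tfrac14\Big)\to1$.
\end{enumerate}
\end{theorem}

We do not determine the factors $\log L$ that separate (i) from (ii).

Let $U$ be the traveling wave of speed $2$, so that $U''+2U'+U(1-U)=0$, $U(-\infty)=1$ and $U(+\infty)=0$. Suppose that $u_0$ is continuous and $1_{B(0,R_1)}\le u_0\le1_{B(0,R_2)}$ for some $0<R_1<R_2$. By \cite[Theorem 1.1]{RRR}, which extends results of Bramson \cite{Br} and G\"artner \cite{Ga}, there is a Lipschitz function $s^\infty$ on the unit sphere such that $u_t-\mathcal U_t\to0$ uniformly as $t\to\infty$, where
\[
\mathcal U_t(x)=U\Big(|x|-2t+\frac{d+2}{2}\log t+s^\infty\big(x/|x|\big)\Big).
\]
Theorem \ref{T2}(i) therefore gives the following.

\begin{corollary}
For such $u_0$, under the assumptions of Theorem \ref{T2}, let $t_N\to\infty$ with $t_N\le c_*L^2/\log L$. Then $\sup_{x\ne0}|h^N_{t_N}(x)-\mathcal U_{t_N}(x)|\to0$ in probability.
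\end{corollary}

For $0<\kappa<\infty$ and $\rho\ge0$, let $\Pi$ be a Poisson point process on $\R^d$ with intensity $\kappa\rho$, and put
\[
G_\kappa(\rho)=\E\Big(1-\frac{\theta(0)}{\kappa}-\frac1\kappa\sum_{z\in\Pi}\theta(z)\Big)^+,\qquad G_\infty(\rho)=(1-\rho)^+ .
\]
These functions take values in $[0,1]$, and they are $1$-Lipschitz by superposition of Poisson processes. Hence
\begin{equation}\label{kappaPDE}
\partial_tv=\Delta v+vG_\kappa(v),\qquad v|_{t=0}=u_0,
\end{equation}
has a unique nonnegative bounded mild solution $u^\kappa$ on $[0,T]$.

\begin{theorem}\label{T3}
Let $S_0^N\to u_0\,dx$ weakly in probability and let $K_N\to\kappa\in(0,\infty]$. For every $T>0$ and $\phi\in C_b(\R^d)$,
\[
\sup_{t\le T}\big|\langle S^N_t,\phi\rangle-\langle u^\kappa_t,\phi\rangle\big|\to0\quad\text{in probability.}
\]
Moreover, $u^\kappa=u$ on $[0,T]$ if and only if $\kappa=\infty$.
\end{theorem}

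\section{Preparation}

We now omit the index $N$ from $S,h,\lambda,\ep,K$. Constants $c,C$ may change from line to line. They depend only on $d$ and $\theta$ unless otherwise indicated. The total mass of a measure $\nu$ is $[\nu]$.

\subsection{The heat semigroup}

Let $P_t=e^{t\Delta}$, with kernel $p_t$, and let $W$ be a Brownian motion with generator $\Delta$. We use the elementary bounds
\[
\|\nabla P_tf\|\le Ct^{-1/2}\|f\|,\qquad \|\theta_N*f-f\|\le b_N(2\|f\|+\|\nabla f\|),\qquad \ep\le Cb_N .
\]
If finite measures $\nu_n$ converge weakly to $\nu$ and $t>0$, then $P_t\nu_n\to P_t\nu$ uniformly, because the translates of $p_t$ are uniformly bounded and uniformly Lipschitz. For $t\ge\ep^2$ we have $p_{2t}(x-\ep z)\ge2^{-d/2}e^{-|z|^2/4}p_t(x)$, and so $p_t\le C\,\theta_N*p_{2t}$. Consequently, for every finite measure $\nu\ge0$,
\begin{equation}\label{smooth}
\|P_t\nu\|\le C\|\theta_N*\nu\|\qquad(t\ge\ep^2).
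\end{equation}

\subsection{Construction of the system and total mass}\label{S:constr}

Give each initial particle an independent Brownian trajectory. Number the particles in order of birth. Attach to each label $i$ an independent Poisson random measure on $[0,\infty)\times[0,1]\times C([0,\infty);\R^d)$ with intensity $ds\,dv\,\PP(W\in dw)$. An atom $(s,v,w)$ occurring after the birth of $i$ creates a particle with trajectory $t\mapsto X^i_s+w(t-s)$, $t\ge s$. This defines a branching Brownian motion of rate one, whose empirical measure, normalized by $N$, we call $\bar S$.

Declare the initial particles active. Declare a child active if its parent $i$ is active and $v\le\lambda_{s-}(X^i_s)$, where $\lambda$ is computed from the active particles. The active particles form our system. In particular $S\le\bar S$, and the same domination can be restarted at any time. It follows that
\begin{equation}\label{first}
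\E S_t\le e^tP_t(\E S_0),\qquad \E[S_t]\le e^t,\qquad \sup_N\E\big([\bar S_T]^4\big)<\infty .
\end{equation}

We use two filtrations. The filtration $\mathcal F_t$ records the trajectories up to time $t$ and the marks $v$ used so far. Given $\mathcal F_t$, the particles present at time $t$ continue as independent Brownian motions. The larger filtration $\mathcal G_t$ is generated by the complete trajectories of the initial particles and by the Poisson measures restricted to $[0,t]$. It contains the entire future path of each particle born by time $t$. The Poisson measures keep their deterministic compensators in $\mathcal G$, and $\lambda_{s-}(X^i_s)$ is $\mathcal G$-predictable.

\subsection{Mild formulation}

Put $F_t=\theta_N*(\lambda_tS_t)$, so that $0\le F_t\le h_t$, and define
\begin{equation}\label{H}
H_t=P_th_0+\int_0^tP_{t-s}F_s\,ds .
\end{equation}
The difference $h-H$ is the martingale term in the mild equation of \cite{FLO}. The compensation formula gives $\E h_t(x)=\E H_t(x)$. Almost surely, $t\mapsto H_t$ is continuous in the supremum norm. Let
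\[
g(v)=v(1-v)^+,\qquad r_t=F_t-g(H_t).
\]
On $[0,\infty)$ the function $g$ is $1$-Lipschitz and $0\le g(v)\le\min(v,1/4)$. In the mild sense,
\begin{equation}\label{HPDE}
\partial_tH=\Delta H+g(H)+r,\qquad\partial_tu=\Delta u+g(u).
\end{equation}

\section{Main estimate on the martingale term}

The constant in the next lemma does not depend on $T$, which is essential for Theorem \ref{T2}.

\begin{lemma}\label{L:conc}
Let $T\ge1$, and suppose that $\eta:=\sqrt{(T+\log N)/K}\le1$. There is an event $\Omega_{N,T}$ of probability at least $1-CN^{-2}$ on which
\[
|h_t(x)-H_t(x)|\le\eta\,\big(H_t(x)+C\big)\qquad\text{for all }t\le T,\ x\in\R^d .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: a fixed point.} Fix $(t,x)$. Let $\Theta=\|\theta\|$ and $\phi=\Theta^{-1}\theta((x-\cdot)/\ep)$, so that $0\le\phi\le1$. For bounded $f$ set
\[
m(f)=N\langle S_0,P_tf\rangle+N\int_0^t\langle S_s,\lambda_sP_{t-s}f\rangle\,ds .
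\]
Then $Z:=N\langle S_t,\phi\rangle=Kh_t(x)/\Theta$ and $m:=m(\phi)=KH_t(x)/\Theta$. Let $q=\pm\eta$ and $\psi=e^{q\phi}-1$. By the exponential formula for marked point processes,
\[
\sigma\longmapsto\exp\Big(q\sum_{\substack{i\text{ active}\\ \text{born in }(0,\sigma]}}\phi(X^i_t)-N\int_0^\sigma\langle S_s,\lambda_sP_{t-s}\psi\rangle\,ds\Big),\qquad\sigma\le t,
\]
is a positive $\mathcal G$-local martingale starting from $1$. The contribution of the initial particles to $Z$ is $\mathcal G_0$-measurable, and
\[
\E\Big[\exp\Big(q\sum_{i\le N}\phi(X^i_t)\Big)\,\Big|\,\mathcal F_0\Big]=\prod_{i\le N}\big(1+P_t\psi(X^i_0)\big)\le e^{N\langle S_0,P_t\psi\rangle}.
\]
Hence $\E e^{qZ-m(\psi)}\le1$. Since $\psi\le(q+q^2)\phi$, the variable $Y=q(Z-m)-q^2m$ satisfies $\E e^Y\le1$. Also $\E Y=-q^2\E m$, so that $\E(e^Y-1-Y)\le\E m$. The function $e^y-1-y$ is nonnegative, and it is at least $e^y/2$ for $y\ge2$. Using both signs of $q$, we obtain for $y\ge2$
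\begin{equation}\label{point}
\PP\Big(|h_t(x)-H_t(x)|\ge\eta H_t(x)+\frac{\Theta y}{\eta K}\Big)\le\frac{4K}{\Theta}\,e^{-y}\,\E H_t(x).
\end{equation}
The right side is integrable in $x$. Put $D=Ne^T$, and let $B$ be the random set of points of $[0,T+1]\times\R^d$ at which the event in \eqref{point} occurs. By \eqref{first} and $K\le N$, its Lebesgue measure satisfies
\begin{equation}\label{bad}
\E|B|\le CK(T+1)e^{T}e^{-y}\le CD^2e^{-y}.
\end{equation}

\textbf{Step 2: a crude modulus of continuity.} Let $n=21/\gamma$ and $\ell=D^{-n}$. Let $\mathcal E$ be the event that, up to time $T+1$, there are at most $D^3$ particles, no two births occur within time $\ell$ of each other, and no particle moves by more than $\ell^{1/3}$ during a time interval of length $\ell$. The first condition fails with probability at most $eD^{-2}$. While it holds, the total birth rate is at most $D^3$. Thus
\[
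\PP(\mathcal E^c)\le eD^{-2}+(T+1)D^6\ell+CD^3(T+1)\ell^{-1}e^{-c\ell^{-1/3}}\le CD^{-2}.
\]
Since $K\ge1$, we have $\ep^{-d}\le N$ and $\|\theta_N\|_{C^\gamma}\le CD^2$. On $\mathcal E$, therefore, $h_t$ and $F_t$ have $C^\gamma$ norm at most $CD^5$, and $H_t$ has $C^\gamma$ norm at most $CD^6$. For $t\le T$, $t\le t'\le t+\ell$ and $|x-x'|\le\ell$, this gives
\[
|h_{t'}(x')-h_t(x)|\le\frac\Theta K+CD^5\ell^{\gamma/3},\qquad|H_{t'}(x')-H_t(x)|\le CD^6\ell^{\gamma/2}.
\]
Both bounds are at most $C_0/K$ for some constant $C_0$.

\textbf{Step 3: all points.} Suppose that $\mathcal E$ occurs and that, for some $t\le T$ and $x$,
\[
|h_t(x)-H_t(x)|>\eta H_t(x)+\frac{\Theta y+3C_0}{\eta K}.
\]
By Step 2, $B$ contains $[t,t+\ell]\times B(x,\ell)$, and so $|B|\ge c\ell^{d+1}$. Take $y=(n(d+1)+4)\log D$. By \eqref{bad} and Markov's inequality, this has probability at most $CD^{-2}$. Finally, $(\Theta y+3C_0)/(\eta K)\le C\eta$, because $\log D=\eta^2K$.
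\end{proof}

\begin{remark}\label{R:iid}
Suppose that the initial positions are i.i.d.\ with density $u_0$ and that $K\ge1+\log N$. The same proof applies at time $0$, with $m(f)=N\langle u_0,f\rangle$, with $\theta_N*u_0\le1$ in place of $H$, and without the time variable. It gives $\|h_0-\theta_N*u_0\|\le C\sqrt{(1+\log N)/K}$ with probability at least $1-CN^{-2}$.
\end{remark}

\section{Main estimate on $h^N_t$}

On $\Omega_{N,T}$ the remaining analysis is deterministic. Set
\[
\tilde\theta_N(x)=\theta_N(x)\min(1,|x|),\qquad\omega(s)=s^{-1/2}+s^{1/2},
\]
and note that $\int\tilde\theta_N=b_N$.

\begin{lemma}\label{L:det}
On $\Omega_{N,T}$ the following statements hold for $0\le\sigma<t\le T$.
\begin{enumerate}
\item[(a)] $P_{t-\sigma}H_\sigma\le H_t\le e^{2(t-\sigma)}(P_{t-\sigma}H_\sigma+C\eta)$.
\item[(b)] If $A\ge1$ and $\|H_s\|\le A$ for all $s\in[\sigma,t]$, then
\[
|r_t|\le CA^2\eta+CA\,\omega(t-\sigma)\,\tilde\theta_N*S_t .
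\]
\item[(c)] If $\|H_\sigma\|\le2$, then $\sup_{\sigma\le s\le T}\|h_s-u_s\|\le C_T(\|H_\sigma-u_\sigma\|+\eta+b_N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write \eqref{H} starting from time $\sigma$, insert $0\le F_s\le h_s\le2H_s+C\eta$, and iterate.

(b) On $[\sigma,t]$ we have $\|F_s\|\le\|h_s\|\le CA$ and $\|h_s-H_s\|\le CA\eta$. The mild formula gives $\|\nabla H_t\|\le CA\omega(t-\sigma)$. Since $\omega\ge2$,
\[
|\lambda_t(y)-\lambda_t(x)|\le|h_t(y)-h_t(x)|\le CA\eta+CA\omega(t-\sigma)\min(1,|x-y|).
\]
Insert this in the identity
\[
F_t(x)-g(h_t(x))=\int\theta_N(x-y)\big(\lambda_t(y)-\lambda_t(x)\big)S_t(dy),
\]
and use $|g(h_t)-g(H_t)|\le CA\eta$.

(c) By (a), we may apply (b) with $A=C_T$. If $t-s\ge\ep^2$, then \eqref{smooth} gives
\[
\|P_{t-s}(\tilde\theta_N*S_s)\|\le b_N\|P_{t-s}S_s\|\le Cb_N\|h_s\|.
\]
If $t-s<\ep^2$, the left side is at most $\|h_s\|$. The integral of $\omega(s-\sigma)$ over these last values of $s$ is at most $C_T\ep\le C_Tb_N$. Therefore
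\[
\int_\sigma^t\|P_{t-s}r_s\|\,ds\le C_T(\eta+b_N).
\]
Subtracting the equations in \eqref{HPDE}, we get
\[
\|H_t-u_t\|\le\|H_\sigma-u_\sigma\|+\int_\sigma^t\|H_s-u_s\|\,ds+C_T(\eta+b_N).
\]
Gronwall's lemma and the bound $\|h_s-H_s\|\le C_T\eta$ complete the proof.
\end{proof}

\section{Other estimates: long time intervals}

This section uses the assumptions of Theorem \ref{T2}, and constants may also depend on $u_0$ and $\beta$. Gronwall's lemma costs a factor $e^T$, which limits it to times of order $\log N$. We replace it by a bound that costs only a power of $T$, at the price of an exponential weight ahead of the front.

Let $Q_{s,t}$ be the propagator of $\partial_tw=\Delta w+(1-u)w$. Note that $u$ itself solves this linear equation, and that $0\le Q_{s,t}\le e^{t-s}P_{t-s}$. Put
\[
k_d=\frac d2+2,\qquad I_s(f)=\int|f(y)|\big(1+e^{|y|-2s}\big)\,dy .
\]

\begin{lemma}\label{L:stab}
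We have
\begin{equation}\label{FK}
|H_t-u_t|\le Q_{0,t}|h_0-u_0|+\int_0^tQ_{s,t}|r_s|\,ds .
\end{equation}
For bounded $f\ge0$, we have $\|Q_{s,t}f\|\le e\|f\|$ if $t\le s+1$, and $\|Q_{s,t}f\|\le Ct^{k_d}I_s(f)$ if $t\ge s+1$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We can write
\[
g(H)-g(u)=(1-u)(H-u)+H\big[(1-H)^+-(1-u)^+\big].
\]
The last term is zero or has the sign opposite to $H-u$. Hence $g(H)-g(u)=V\cdot(H-u)$ with a measurable potential satisfying $-1\le V\le1-u$. Now \eqref{FK} follows from \eqref{HPDE} and the Feynman--Kac formula.

\textbf{Step 2.} The bound for $t\le s+1$ is clear. Let $w_t=Q_{s,t}f$ and $I=I_s(f)$. For $\tau\ge1$ we have $p_\tau(z)\le e^{\tau-|z|}$. Thus
\[
w_t(x)\le e^{2t-|x|}I\quad(t\ge s+1),\qquad\|w_{s+1}\|\le eI .
\]
In particular $w_t(x)\le I$ when $t\ge s+1$ and $|x|\ge2t$.

Fix $t_*\geq s+1$ and consider the region $\{s+1<t\le t_*,\ |x|<2t\}$. On its parabolic boundary we have $w\le eI$, while $u\ge ct_*^{-k_d}$ by Lemma \ref{L:PDE} below. Since $w$ and $u$ solve the same linear equation, the maximum principle gives $w\le Ct_*^{k_d}Iu\le Ct_*^{k_d}I$ in the region.
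\end{proof}

Far ahead of the front, the weight is controlled by a first moment.

\begin{lemma}\label{L:tail}
Let $T\ge1$, $0<\Lambda\le2T$, and
\[
Y_s=\int_{|y|>2s+\Lambda}(h_s+H_s)(y)\,e^{|y|-2s}\,dy .
\]
Then $\E Y_s\le CT^{d/2}e^{-\Lambda^2/(4T)}$ for all $s\le T$.
\end{lemma}

\begin{proof}
By \eqref{first}, $\E h_s=\E H_s\le e^s\,\theta_N*P_su_0$. The function $\theta_N*P_su_0$ is the density of $\xi+W_s$, where $|\xi|\le C$. Completing the square in polar coordinates gives $\E e^{a|W_s|}\le C(1+s)^{d/2}e^{a^2s}$ for $0\le a\le2$. Hence, for $0\le\mu\le1$,
\[
\E Y_s\le Ce^{-s-\mu(2s+\Lambda)}\,\E e^{(1+\mu)|W_s|}\le CT^{d/2}e^{\mu^2T-\mu\Lambda}.
\]
Take $\mu=\Lambda/(2T)$.
\end{proof}

\section{Passage to the limit}

\subsection{Uniform convergence on bounded intervals}

\begin{proof}[Proof of Theorem \ref{T1}(i) and of sufficiency in (ii)]
We may assume $T\ge1$, and we work on $\Omega_{N,T}$. If $\|h_0-u_0\|\le1$, then (i) is Lemma \ref{L:det}(c) with $\sigma=0$. Otherwise, Lemma \ref{L:det}(a) gives $\|h_t-u_t\|\le C_T(1+\|h_0\|)\le 3C_T\|h_0-u_0\|$.

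For (ii), fix $0<\sigma\le\min(t_0,1/8)$. Weak convergence of $S_0$ implies that $P_\sigma h_0=\theta_N*P_\sigma S_0$ converges uniformly to $P_\sigma u_0$, in probability. Also $0\le u_\sigma-P_\sigma u_0\le\sigma/4$. Lemma \ref{L:det}(a) on $[0,\sigma]$ gives
\[
\|H_\sigma-u_\sigma\|\le e^{2\sigma}-1+\sigma/4+o_\PP(1)\le4\sigma+o_\PP(1).
\]
By Lemma \ref{L:det}(c), $\sup_{t_0\le t\le T}\|h_t-u_t\|\le4C_T\sigma+o_\PP(1)$. Since $\sigma$ is arbitrary, the claim follows.
\end{proof}

Necessity in (ii) is proved in the Appendix.

\begin{remark}\label{R:L2}
In \cite{FLO} it is also assumed that $\sup_N\E\|h_0\|^2_{W^{\rho_0,2}}<\infty$, with $\rho_0>d/2-1$. By Sobolev embedding, $\|P_th_0\|\le C_Tt^{-a}\|h_0\|_{W^{\rho_0,2}}$ for some $0\le a<1/2$. On $\Omega_{N,T}$, Lemma \ref{L:det}(a) then gives
\[
\int_0^{t_0}\|h_t\|^2dt\le C_T\,t_0^{1-2a}\big(1+\|h_0\|_{W^{\rho_0,2}}^2\big).
\]
Together with Theorem \ref{T1}(ii), this yields convergence in probability in $L^2(0,T;C_b(\R^d))$ whenever $K_N/\log N\to\infty$.
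\end{remark}

\subsection{Uniform convergence on long intervals}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
Let $T=c_*L^2/\log L$, with $c_*$ to be chosen. Let $\gamma'\le1$ be a H\"older exponent of $u_0$, and fix $0<a<\min(\beta\gamma'/d,(1-\beta)/2)$. For every fixed $j$ we have $T^j(\eta+\ep)=o(N^{-a})$. By Remark \ref{R:iid}, the event
\[
\Omega'=\Omega_{N,T}\cap\{\|h_0-u_0\|\le N^{-a}\}
\]
has probability tending to one. We work on $\Omega'$, with $N$ large.

\textbf{Step 1: the residual is small.} Let $A=T+3$. Since $\theta$ has compact support, $\tilde\theta_N*S_t\le C\ep h_t$. As long as $\|H\|$ stays below $A$, Lemma \ref{L:det}(b) gives
\begin{equation}\label{res}
\|r_t\|\le CA^2\big(\eta+\ep\,\omega(t)\big)\le N^{-a}(1+t^{-1/2}).
\end{equation}
By \eqref{HPDE} it follows that $\|H_t\|\le2+T/4+N^{-a}(T+2\sqrt T)<A$. By continuity, $\|H_t\|<A$ on all of $[0,T]$. Thus \eqref{res} holds on $(0,T]$, and $\|h_t-H_t\|\le N^{-a}$ there.

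\textbf{Step 2: the weighted norm.} Let $\Lambda=aL/2$. We use \eqref{res} on $\{|y|\le2s+\Lambda\}$, and the bound $|r_s|\le h_s+H_s$ elsewhere. This gives
\[
I_s(r_s)\le CT^dN^{-a/2}(1+s^{-1/2})+2Y_s .
\]
Also $I_0(h_0-u_0)\le CN^{-a}$, because $h_0$ and $u_0$ are supported in a fixed ball. By Lemma \ref{L:stab}, on $\Omega'$,
\[
\sup_{t\le T}\|h_t-u_t\|\le CT^{k_d+d+1}N^{-a/2}+CT^{k_d}\int_0^TY_s\,ds .
\]
The first term tends to zero. By Lemma \ref{L:tail} and $T\le L^2$, the expectation of the second is at most
\[
CL^{2k_d+2+d}\,L^{-a^2/(16c_*)},
\]
which tends to zero when $c_*$ is small enough.
\end{proof}

\subsection{Weak convergence and local interaction}

Here we use the assumptions of Theorem \ref{T3}, and constants may depend on $T$ and on the test function. Put $f_\kappa(\rho)=\rho G_\kappa(\rho)$. Given $\mathcal F_0$, the $N$ families that make up $\bar S$ are independent. A variance computation therefore gives
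\begin{equation}\label{LLN}
\bar S_t\to e^tP_tu_0\,dx\quad\text{weakly in probability, for each }t.
\end{equation}

\begin{lemma}\label{L:repl}
Let $\phi\in C_c^\infty(\R^d)$, $t\le T$ and $0<\delta<\min(t,1)$. With $C$ independent of $\delta$,
\[
\limsup_{N\to\infty}\E\Big|\int_\delta^t\Big(\langle S_s,\lambda_s\phi\rangle-\langle f_\kappa(P_\delta S_{s-\delta}),\phi\rangle\Big)ds\Big|\le C\sqrt\delta .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: conditioning.} Let $\xi_s=\langle S_s,\lambda_s\phi\rangle$ and $\zeta_s=\xi_s-\E(\xi_s|\mathcal F_{s-\delta})$. Then $\E\zeta_s^2\le C$, and $\E\zeta_s\zeta_{s'}=0$ when $|s-s'|\ge\delta$. So $\E(\int_\delta^t\zeta_s\,ds)^2\le C\delta$. By \eqref{first} and Fatou's lemma, it suffices to prove for each fixed $s$ that
\begin{equation}\label{goal}
\limsup_{N\to\infty}\E\big|\E'\xi_s-\langle f_\kappa(\rho),\phi\rangle\big|\le C\delta ,
\end{equation}
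where $\E'=\E(\cdot|\mathcal F_{s-\delta})$, $\nu=S_{s-\delta}=\frac1N\sum_i\delta_{x_i}$ and $\rho=P_\delta\nu$.

\textbf{Step 2: removing recent births.} Call a particle old if it is present at time $s-\delta$. Let $S^\circ$ be the part of $S_s$ formed by the old particles, and let $\xi^\circ=\langle S^\circ,(1-\theta_N*S^\circ)^+\phi\rangle$. Then
\[
|\xi_s-\xi^\circ|\le\|\phi\|\Big([S_s-S^\circ]+\frac1N\sum_{i\text{ old}}\min\big(1,\theta_N*(S_s-S^\circ)(X^i_s)\big)\Big).
\]
Dominate the new particles by those of independent rate-one families started from the points $x_k$. The new members of family $k$ have mean measure $(e^\delta-1)p_\delta(\cdot-x_k)$. Family $i$ has a new member with probability at most $\delta$. The other families are independent of $X^i_s$, so their mean contribution to $\theta_N*(S_s-S^\circ)(X^i_s)$ is at most $(e^\delta-1)\,\theta_N*P_{2\delta}\nu(x_i)$. Hence
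\[
\E'|\xi_s-\xi^\circ|\le C\delta\,[\nu]\,(1+\|P_{2\delta}\nu\|).
\]
We have $\nu\le\bar S_{s-\delta}$. By \eqref{LLN} and the uniform integrability provided by \eqref{first},
\[
\limsup_N\E\big([\nu](1+\|P_{2\delta}\nu\|)\big)\le e^T(1+e^T).
\]

\textbf{Step 3: Poisson approximation.} The old particles are conditionally independent, so
\[
\E'\xi^\circ=\frac1N\sum_i\int p_\delta(x-x_i)\phi(x)\,\E'\Big(1-\frac{\theta(0)}K-Z_{i,x}\Big)^+dx,
\qquad Z_{i,x}=\frac1K\sum_{k\ne i}\theta\Big(\frac{x-X^k_s}{\ep}\Big).
\]
We claim that the inner expectation differs from $G_\kappa(\rho(x))$ by $o(1)$, uniformly in $i$, in $x$, and in configurations with $[\nu]\le M$, for each fixed $M$.

For these configurations $\rho$ is bounded and Lipschitz, with constants depending only on $\delta$ and $M$. It is thus enough to consider sequences of $(\nu,i,x)$ along which $\rho(x)\to\rho_*$. For $q>0$ we have $\E'e^{-qZ_{i,x}}=\prod_{k\ne i}(1-a_k)$, where
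\[
a_k=\ep^d\int\big(1-e^{-q\theta(z)/K}\big)p_\delta(x-\ep z-x_k)\,dz\le\frac{q\|p_\delta\|}N .
\]
By dominated convergence,
\[
\sum_ka_k=K\int\big(1-e^{-q\theta(z)/K}\big)\rho(x-\ep z)\,dz\longrightarrow
\begin{cases}\rho_*\kappa\int(1-e^{-q\theta/\kappa}),&\kappa<\infty,\\ q\rho_*,&\kappa=\infty.\end{cases}
\]
If $\kappa<\infty$, it follows that $Z_{i,x}$ converges in law to $\kappa^{-1}\sum_{z\in\Pi}\theta(z)$, where $\Pi$ has intensity $\kappa\rho_*$. If $\kappa=\infty$, it converges to $\rho_*$. This proves the claim.

Consequently $\E'\xi^\circ-\langle f_\kappa(\rho),\phi\rangle\to0$ in probability. Both terms are bounded by $\|\phi\|[\nu]$, so the convergence also holds in $L^1$. With Step 2, this gives \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
\textbf{Step 1: compactness.} For $\phi\in C_b^2$, It\^o's formula gives
\begin{equation}\label{ito}
\langle S_t,\phi\rangle=\langle S_0,\phi\rangle+\int_0^t\langle S_s,\Delta\phi+\lambda_s\phi\rangle\,ds+M^\phi_t,\qquad\E\sup_{t\le T}|M_t^\phi|^2\le\frac CN .
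\end{equation}
The integrand is bounded by $C[S_T]$, so $\langle S,\phi\rangle$ is tight with continuous limit points. Next take $\phi=\chi(\cdot/R)$, where $0\le\chi\le1$ is smooth, vanishes near $0$, and equals $1$ outside the unit ball. Gronwall's lemma shows that $\sup_{t\le T}S_t(|x|>R)$ is small in probability for large $R$, uniformly in large $N$. By Jakubowski's criterion \cite{Ja}, $S$ is tight in the Skorokhod space of finite measures with the weak topology, and its limit points are continuous. By \eqref{LLN}, each limit point has the form $v_t\,dx$ with $0\le v_t\le e^tP_tu_0\le e^T$.

\textbf{Step 2: identification.} For $\phi\in C_c^\infty$, the functional
\[
\Psi_\delta(\mu)=\langle\mu_t,\phi\rangle-\langle u_0,\phi\rangle-\int_0^t\langle\mu_s,\Delta\phi\rangle\,ds-\int_0^{t-\delta}\langle f_\kappa(P_\delta\mu_s),\phi\rangle\,ds
\]
is continuous at continuous paths. By \eqref{ito}, Lemma \ref{L:repl} and Fatou's lemma, $\E|\Psi_\delta(v)|\le C\sqrt\delta$. As $\delta\to0$ we have $P_\delta v_s\to v_s$ in $L^1$, and $f_\kappa$ is Lipschitz on $[0,e^T]$. Using countably many $(t,\phi)$ and continuity, we find that $v$ is almost surely a bounded, integrable weak solution of \eqref{kappaPDE}. Such a solution is mild, so $v=u^\kappa$. The limit is deterministic and continuous, which gives the stated convergence.

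\textbf{Step 3: comparison with FKPP.} Since $0\le u\le1$, we have $u^\infty=u$. Let $\kappa<\infty$ and suppose that $u^\kappa=u$. The function $u_T$ is continuous, positive and integrable, so it takes all small positive values. Hence $G_\kappa(\rho)=1-\rho$ for all small $\rho>0$. If $\theta(0)>0$, this contradicts $G_\kappa(0)<1$. If $\theta(0)=0$, the variable $Z=\kappa^{-1}\sum_{z\in\Pi}\theta(z)$ is unbounded and has mean $\rho$. Then $G_\kappa(\rho)=1-\rho+\E(Z-1)^+>1-\rho$, which is again a contradiction.
\end{proof}

\subsection{Auxiliary results}

The following bounds are a weak form of known estimates on the position of the front \cite{Br,Ga}. We include a short proof, based on the Dirichlet subsolutions used in \cite{HNRR}.

\begin{lemma}\label{L:PDE}
There are $c,C_1>0$, depending on $d$ and $u_0$, such that
\begin{align*}
u_t(x)&\ge c\,t^{-k_d}&&\text{if }t\ge1\text{ and }|x|\le2t,\\
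u_t(x)&\ge1/2&&\text{if }|x|\le2t-C_1\log(2+t).
\end{align*}
\end{lemma}

\begin{proof}
\textbf{Step 1.} Fix $t_*\ge1$ and $x_*=vt_*\e$, with $v\in[0,2]$ and $|\e|=1$. Put $y=x-(vt-1)\e$ and $\tau=t-7/8$. On $\{t\ge1,\ y\cdot\e\ge0\}$ define
\[
\underline u(t,x)=\frac a{t_*}\,e^{-t/t_*}\,e^{-v\,y\cdot\e/2}\,(y\cdot\e)\,\tau^{-d/2-1}e^{-|y|^2/(4\tau)} .
\]
The product of the last three factors is bounded and solves the heat equation in $(\tau,y)$. Therefore
\[
(\partial_t-\Delta)\underline u=\big(v^2/4-1/t_*\big)\underline u .
\]
At $t=1$ we have $|y-x|\le1$, and so $\underline u(1,x)\le Cae^{-|x|^2/2}$. On the other hand, $u_1\ge P_1u_0\ge ce^{-|x|^2/2}$.

Choose $a$ small, independently of $(t_*,x_*)$, so that $\underline u(1,\cdot)\le u_1$ and $\underline u\le1/t_*$. Then $\underline u$ is a subsolution of \eqref{FKPP} that vanishes on $\{y\cdot\e=0\}$, and thus $\underline u\le u$. At $(t_*,x_*)$ we have $y=\e$, which gives the first bound. We may assume $c<1/2$.

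\textbf{Step 2.} Choose $R_0$ so that the principal Dirichlet eigenvalue of $B(0,R_0)$ is $1/4$. Let $\varphi$ be the eigenfunction with $\varphi(0)=\max\varphi=1$. For large $t$, put $\alpha=ct^{-k_d}$ and $s=t-4\log(1/(2\alpha))\ge1$. For $t'\in[s,t]$, the function $\alpha e^{(t'-s)/4}\varphi(\cdot-x)$ is at most $1/2$, so it is a subsolution. If $|x|\le2s-R_0$, it lies below $u$ at time $s$ by Step 1. Hence $u_t(x)\ge1/2$. This proves the second bound for large $t$. Increasing $C_1$ makes the statement empty for the remaining $t$.
\end{proof}

\section{Appendix: sharpness of the conditions}

\subsection{The number of neighbors}

\begin{proof}[Proof of necessity in Theorem \ref{T1}(ii)]
Suppose that uniform convergence on $[t_0,T]$ holds, while $K\le c_0\log N$ along a subsequence. We restrict to this subsequence. Since $\|h_T\|\ge\|\theta\|/K$, we must have $K\ge\|\theta\|/2$ for large $N$.

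\textbf{Step 1: parameters.} Choose $q>0$ so small that $\int(e^{q\theta}-1)^2\le1/(4c_0)$. Since $q^{-1}\int(e^{q\theta}-1)>1$, there is $R>0$ such that $\vartheta=\theta1_{B(0,R)}$ satisfies
\[
q^{-1}\int(e^{q\vartheta}-1)=1+a\qquad\text{with }a>0 .
\]
Let $u_*=\min_{|x|\le1}u_T(x)>0$, and fix $0<\delta\le\min(T-t_0,\,au_*/(1+a))$.

Put $\rho=P_\delta S_{T-\delta}$. Then $\theta_N*\rho=P_\delta h_{T-\delta}$ and $\|\theta_N*\rho-\rho\|\le C_\delta b_N[S_T]$. Hence $\rho\to P_\delta u_{T-\delta}$ uniformly, in probability. This limit lies between $u_T-\delta/4$ and $1$.

\textbf{Step 2: a second moment bound.} Choose points $x_1,\dots,x_J$ in the unit ball at mutual distances at least $3R\ep$, with $J\ge c_R\ep^{-d}=c_RN/K$. For the particles $i$ present at time $T-\delta$, set
\[
\xi_{ij}=e^{q\vartheta((x_j-X^i_T)/\ep)}-1,\qquad U_j=\prod_i(1+\xi_{ij})\le e^{qKh_T(x_j)} .
\]
Let $\E'=\E(\cdot|\mathcal F_{T-\delta})$. These particles are conditionally independent, and $\xi_{ij}\xi_{ik}=0$ for $j\ne k$. Thus, for $j\neq k$,
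\[
\E'(U_jU_k)=\prod_i(1+\E'\xi_{ij}+\E'\xi_{ik})\le\E'U_j\,\E'U_k .
\]
On $\{\|\rho\|\le2\}$ we also have
\[
\frac{\E'U_j^2}{(\E'U_j)^2}\le\prod_i(1+\E'\xi_{ij}^2)\le\exp\Big(K\|\rho\|\int(e^{q\vartheta}-1)^2\Big)\le N^{1/2}.
\]
So $J^{-1}\sum_jU_j/\E'U_j$ has conditional mean $1$ and conditional variance at most $N^{1/2}/J$. By Chebyshev's inequality, with probability tending to one, some $j$ satisfies $U_j\ge(1-N^{-1/8})\,\E'U_j$.

\textbf{Step 3: conclusion.} We have $\max_{i,j}\E'\xi_{ij}\le C\ep^d\to0$, with $C$ independent of $N$. Hence, uniformly in $j$,
\[
\log\E'U_j\ge(1-o(1))\,K\int(e^{q\vartheta(z)}-1)\rho(x_j-\ep z)\,dz .
\]
Recall that $K$ is bounded below. For the index $j$ found in Step 2, we obtain
\[
h_T(x_j)\ge(1+a)\big(u_T(x_j)-\delta/4\big)-o_\PP(1)\ge u_T(x_j)+\tfrac34au_*-o_\PP(1).
\]
This contradicts uniform convergence at time $T$.
\end{proof}

\subsection{The time horizon}\label{S:failure}

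\begin{proof}[Proof of Theorem \ref{T2}(ii)]
Let $T=C_*L^2\log L$ and $m=C_1\log(2+T)$, with $C_1$ as in Lemma \ref{L:PDE}. For large $N$ we have $e^m\le L^{3C_1}$. Let $B(0,R)$ contain the support of $u_0$, and let
\[
\mathcal A=\Big\{\sup_{t\le T}\|h_t-u_t\|\le\tfrac14\Big\}.
\]
We must show that $\PP(\mathcal A)\to0$. A superscript $(1)$ denotes the first coordinate, and $\e_1$ is the first basis vector.

\textbf{Step 1: reduction to a first moment.} On $\mathcal A$, Lemma \ref{L:PDE} gives $h_t(x)\ge1/4$ for $t\le T$ and $|x|\le2t-m$. The branching rate is then at most
\[
\hat\lambda(t,x)=1-\tfrac14\,1_{\{|x|<2t-m\}} .
\]
Let $\hat S$ be the branching Brownian motion obtained by using $\hat\lambda$ in place of $\lambda$ in Section \ref{S:constr}. On $\mathcal A$ it contains every particle of our system up to time $T$.

The process $N\int e^{x^{(1)}-2t}\bar S_t(dx)$ is a nonnegative $\mathcal F$-martingale, with initial value at most $Ne^R$. So the event $\mathcal B$ that some particle ever reaches $\{x^{(1)}\ge2t+2L\}$ has probability at most $e^R/N$.

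Let $N\hat Z$ be the number of particles of $\hat S_T$ in $\{x^{(1)}\ge2T-m-1\}$ whose ancestral path has stayed in $\{x^{(1)}<2t+2L\}$. On $\mathcal A$, we have $h_T\ge1/4$ on the ball of radius $1/4$ centered at $(2T-m-1/4)\e_1$. Since $\theta$ has compact support, integration over this ball gives $\hat Z\ge c>0$ on $\mathcal A\setminus\mathcal B$, for large $N$. It remains to show that $\E\hat Z\to0$.

\textbf{Step 2: change of drift.} Apply the many-to-one formula. Then replace $W_t$ by $W_t+2t\e_1$, which introduces the Cameron--Martin factor $e^{-W^{(1)}_T-T}$. The terminal constraint bounds $e^{-W_T^{(1)}}$ by $e^{m+1+R}$. For $L\geq R$ we obtain
\[
\E\hat Z\le Ce^m\sup_{|x|\le R}\E\Big[\exp\Big(-\frac14\int_0^T1_{\{|x+2t\e_1+W_t|<2t-m\}}dt\Big);\ \sup_{t\le T}W^{(1)}_t\le3L\Big].
\]
Outside an event of probability at most $CTe^{-cL}$, we have $|W_t|^2\le4Lt$ for all $t\in[1,T]$. In that case, for these $t$,
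\[
|x+2t\e_1+W_t|\le R+2t+W^{(1)}_t+\frac{|W_t|^2}{4t}\le R+2t+W^{(1)}_t+L .
\]
For large $N$ this is less than $2t-m$ whenever $W^{(1)}_t\le-2L$. Hence
\[
\E\hat Z\le Ce^m\Big(Te^{-cL}+\E\Big[\exp\Big(-\frac14\int_1^T1_{\{W^{(1)}_t\le-2L\}}dt\Big);\ \sup_{t\le T}W^{(1)}_t\le3L\Big]\Big).
\]

\textbf{Step 3: time blocks.} Divide $[0,T]$ into blocks of length $L^2$. Suppose that $W^{(1)}$ starts a block at or below $3L$. By scaling, it stays below $-2L$ throughout the second half of the block with probability at least a universal constant $c_1>0$. When this happens, the block contributes a factor at most $e^{-L^2/8}\le1/2$. By the Markov property,
\[
\E\hat Z\le CL^{3C_1}\Big(Te^{-cL}+(1-c_1/2)^{\lfloor C_*\log L\rfloor}\Big).
\]
This tends to zero when $C_*>6C_1/c_1$.
\end{proof}

\end{document}
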